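\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{From the quantum tennis racket effect to robust one-qubit gates: The optimal scaling of the control time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A useful control pulse has to tolerate errors in both its amplitude and its frequency. Pulses derived from the rotation of a rigid body tolerate them to some extent, and composite pulses do better, but the time required to suppress both errors to a prescribed level has not been determined. We prove that a field of bounded amplitude can realize any one-qubit gate to within $\varepsilon$, uniformly over a fixed range of offsets and amplitude errors, in a time of order $\log(1/\varepsilon)$. The target may even depend analytically on the two error parameters. We also prove that all error terms up to total order $n$, mixed terms included, can be cancelled in a time of order $n$. For every nontrivial fixed gate, both scalings are optimal. The pulses combine a finite-time version of the tennis racket flip with self-similar trains of off-resonant pulses. The results are analytical and asymptotic, and the constants are not optimized.
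\end{abstract}

Robustness in quantum control costs time, and relaxation limits the time available. It is therefore important to know how the duration of a pulse must grow with the required accuracy. Van Damme, Leiner, Marde\v si\'c, Glaser and Sugny \cite{source} obtained inversion pulses and one-qubit gates from the free rotation of a rigid body, in particular from the Tennis Racket Effect (TRE). They evaluated the robustness of these pulses numerically and, for amplitude errors, experimentally. Their gates are less robust than their state to state transfers, because the dynamical phase is sensitive to the errors. Ensemble control theory shows that any accuracy can in principle be reached for both errors at once \cite{li,robin}, but it does not give the optimal rate. For amplitude errors alone, order $n$ is reached by sequences of polynomial length \cite{brown}, and even of linear length \cite{low}. These methods use the fact that reversing the field undoes a pulse, which is false off resonance \cite{alway}. Concatenation copes with offsets, at a cost exponential in the number of levels \cite{klv,jones}. Sequences of linear length have been proposed heuristically for rotations about the $z$-axis, with the two errors examined one at a time \cite{zhang}. Optimal control and geometric methods give short pulses at low orders \cite{ansel,nelson}. Recently, Tonchev and Vitanov \cite{tonchev} optimized NOT and Hadamard gates against both errors with up to 15 pulses, and observed a roughly exponential decrease of the mean infidelity with the length. In this work, we prove that shaped pulses achieve an exponential decrease of the worst-case error, for every gate and on every error rectangle, and that no faster law is possible. To our knowledge, this is the first determination of the optimal scaling for general gates in the presence of both errors.

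We use the error model of Ref.~\cite{source}. The propagator $U$ solves $i\dot U=\mathcal H U$, starting from the identity, with
\begin{equation}\label{ham}
\mathcal H=\tfrac12\big[s\,\Omega_1(t)\sigma_x+s\,\Omega_2(t)\sigma_y+\delta\sigma_z\big],\qquad s=1+\alpha .
\end{equation}
A \emph{pulse} is a measurable function $\Omega=\Omega_1+i\Omega_2$ with $|\Omega|\le1$, defined on an interval of length $T$. No longitudinal control is needed. The errors range over
\[
K=\{|\alpha|\le\alpha_0,\ |\delta|\le\delta_0\},
\]
where $0<\alpha_0<1$ and $\delta_0>0$ are arbitrary. We write $X(\theta)=e^{-i\theta\sigma_x/2}$, and define $Y(\theta)$ and $Z(\theta)$ in the same way. Matrix norms are operator norms.

\medskip
\noindent\textbf{Tennis racket pulses of finite duration.} The separatrix of the rigid body gives the Allen--Eberly field $\tau(\mathrm{sech}\,x,0,k\tanh x)$, where $x$ is the time, $0<k<1$ and $\tau=1/\sqrt{1-k^2}$ \cite{source}. It inverts the spin in an infinite time. We fix $k$, let $\tau$ vary freely, and run along the same field at constant transverse amplitude by means of the change of time
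\begin{equation}\label{time}
\sin(t/\tau)=\tanh x,\qquad dt=\tau\,\mathrm{sech}\,x\,dx .
\end{equation}
Turning the longitudinal field into a phase modulation, we arrive at the \emph{flip}
\begin{equation}\label{flip}
\Omega(t)=\big[\cos(t/\tau)\big]^{ik\tau},\qquad |t|<\pi\tau/2 .
\end{equation}
This is the tangential frequency sweep of Nuclear Magnetic Resonance \cite{baum}. By the exponential adiabatic theorem \cite{joye}, it inverts every spin of $K$ with an error $O(e^{-c\tau})$. The same change of time applied to a Rosen--Zener field \cite{rosen} gives the \emph{pass}
\begin{equation}\label{pass}
\Omega(t)=\lambda\Big[\tan\Big(\frac\pi4+\frac t{2\tau}\Big)\Big]^{-iw\tau},\qquad |t|<\pi\tau/2,\quad 0\le\lambda\le1 .
\end{equation}
For large $w$, a pass stays off resonance and produces a rotation $Z(\psi)$, whose angle depends on $s^2$ through the Stark shift. Two opposite flips placed around it change $\psi$ into $-\psi$, as in an adiabatic spin echo \cite{conolly} (see Supp.~Sec.~I).

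\medskip
\noindent\textbf{Robust one-qubit gates.} A flip is not yet a robust gate, since its rotation axis depends on $\alpha$ and $\delta$. Our main results show that full control of the propagator costs only a constant factor more in time.

\begin{theorem}\label{th1}
Let $G$ be a real-analytic map from a neighborhood of $K$ to $SU(2)$. There is a constant $C$ such that, for every $0<\varepsilon\le1/2$, some pulse satisfies
\[
\max_K\|U-G\|\le\varepsilon,\qquad T\le C\log(1/\varepsilon).
\]
For constant $G$, the constant $C$ depends only on $K$.
\end{theorem}

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that, for every $G\in SU(2)$ and every $n\ge1$, some pulse satisfies
\[
U=G+O\big((|\alpha|+|\delta|)^{n+1}\big),\qquad T\le Cn .
\]
\end{theorem}

\begin{theorem}\label{th3}
Let $G\neq1$ be constant. There is $c=c(G,K)>0$ such that accuracy $\varepsilon$ on $K$ requires $T\ge c\log(1/\varepsilon)$ for small $\varepsilon$, and order $n$ requires $T\ge cn$. For non-diagonal $G$, this remains true if an unbounded longitudinal control is added.
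\end{theorem}

Theorem~\ref{th3} is proved in Supp.~Sec.~VII. The first two theorems reduce to a state to state transfer by a time-reversal argument in the spirit of Luy \emph{et al.}~\cite{luy}. Let $\chi$ be real-analytic near $K$. In Supp.~Sec.~V we construct a pulse of duration $O(\log(1/\varepsilon))$ such that
\begin{equation}\label{transfer}
U_\chi=Z(\phi)X(\chi)+O(\varepsilon)\quad\text{on }K,
\end{equation}
where the real phase $\phi(\alpha,\delta)$ is not controlled. The time-reversed, complex-conjugate pulse has the transposed propagator $U_\chi^{\mathsf T}$. Since $Z(\phi)X(\pi)Z(\phi)=X(\pi)$, we get
\begin{equation}\label{gate}
\begin{aligned}
U_{\pi/2}U_{\pi/2}^{\mathsf T}&=X(\pi)+O(\varepsilon),\\
U_\chi^{\mathsf T}U_{\pi/2}U_{\pi/2}^{\mathsf T}U_\chi&=X(2\chi+\pi)+O(\varepsilon).
\end{aligned}
\end{equation}
A phase shift of the field gives the rotations about $y$, and conjugation by $X(\pi/2)$ then gives those about $z$. Contracting $K$ to its center in finitely many steps writes $G$ as a constant times a product of analytic maps close to the identity. Each of these maps has the form $X(\chi_1)Y(\chi_2)Z(\chi_3)$ with analytic angles, so Theorem~\ref{th1} follows. For constant $\chi$, Supp.~Sec.~VI gives Eq.~(\ref{transfer}) in a time $O(n)$ with a remainder of order $n+1$. Equation~(\ref{gate}) then yields Theorem~\ref{th2}.

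\medskip
\noindent\textbf{Mechanism of the correction.} Weak fields applied when the accumulated phase equals $\theta_i(\alpha,\delta)$ produce a transition amplitude $\sum_ic_ie^{i\theta_i}$. This is the principle of small-angle Fourier synthesis \cite{pauly,pryor}. With two error parameters, order $n$ imposes about $n^2$ conditions, and scanning a regular two-dimensional grid of phases takes a time of order $n^2$. We replace the grid by a Cantor-like set, which a self-similar train of passes visits in a time of order $n$ (Supp.~Sec.~III). The coefficients $c_i$ are then larger by a factor exponential in $n$, which is affordable when the error to be corrected is exponentially small.

The correction is iterated on shrinking complex neighborhoods of $K$, as in Kolmogorov--Arnold--Moser theory \cite{moser}. On lens-shaped neighborhoods, a relative shrinking $\eta$ reduces the error from $e^{-L}$ to $e^{-L-cL/\log(1/\eta)}$ in a time $L\exp(C\eta^{-5/6})$ (Supp.~Secs.~II, IV and V). Because $5/6<1$, the losses $\eta$ can be made summable while the total time stays proportional to the final value of $L$.

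\medskip
\noindent\textbf{Discussion.} We have shown that the least duration of a nontrivial gate, robust against offset and amplitude errors, is of order $\log(1/\varepsilon)$. Up to a constant factor, the second error parameter therefore costs nothing, and a gate costs no more than an inversion. The weakness of the rigid-body gates noted in Ref.~\cite{source} is thus not a fundamental one.

The results have limits. Our constants are very large, and we claim no advantage over optimized pulses at present experimental accuracies. Only the amplitude of the field is bounded. The pulses of Theorem~\ref{th1} can be made smooth by approximation in $L^1$, but their modulation rate grows with the accuracy. The optimal law at fixed bandwidth, and the least number of rectangular segments, remain open. No simulation or experiment is reported.

\section*{Supplementary information}
The positive constants $c$ and $C$ may change from line to line. They depend only on $K$, on the target and on parameters already fixed. A function is called holomorphic on a compact set if it is holomorphic near it, and \emph{real} if it is real at real points. We set $B^*(z)=\overline{B(\bar z)}$. Every propagator is entire in $(s,\delta)$, has determinant 1, and satisfies
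\begin{equation}\label{growth}
\|U\|\le e^{T(|\mathrm{Im}\,s|+|\mathrm{Im}\,\delta|)/2}.
\end{equation}
We use the two-constants theorem, applied in each variable, in the following form. Suppose that a holomorphic $F$ satisfies $|F|\le A$ on a fixed complex neighborhood of a real rectangle, and $|F|\le A'\le A$ on the rectangle. For each $\theta<1$, we then have $|F|\le A'^{\theta}A^{1-\theta}$ on a complex neighborhood of any interior rectangle. This neighborhood does not depend on $F$, $A$ or $A'$.

\subsection*{I. Flips, passes and echoes}
For a pass, put $W=w\tau$, $u=\lambda s/w$, $v=\delta/w$ and
\begin{equation}\label{hdef}
h(u^2,v)=\int_{\mathbb R}\Big[\sqrt{(1+v\,\mathrm{sech}\,x)^2+u^2\,\mathrm{sech}^2x}-1\Big]dx .
\end{equation}

\begin{lemma}\label{adiab}
(a) The propagator $P$ of a flip has diagonal entries $O(e^{-c\tau})$, uniformly on real compact subsets of $\{s>0\}$.

(b) There is $c_0>0$ such that, for large $W$ and complex $|u|,|v|\le c_0$, the propagator of a pass is $Z(\psi)+O(e^{-cW})$. The function $\psi$ is real and holomorphic in $(u^2,v)$, with $\psi=Wh+O(1)$ and $\psi(0,v)=\pi Wv$.
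\end{lemma}

\begin{proof}
Take real parameters first. In the frame following the phase of $\Omega$, and in the variable $x$ of Eq.~(\ref{time}), the Hamiltonian is $\frac n2\vec B\cdot\vec\sigma$, where
\[
\begin{array}{lll}
n=\tau, & \vec B=(s\,\mathrm{sech}\,x,\ 0,\ \delta\,\mathrm{sech}\,x+k\tanh x) & \text{for a flip},\\
n=W, & \vec B=(u\,\mathrm{sech}\,x,\ 0,\ v\,\mathrm{sech}\,x+1) & \text{for a pass}.
\end{array}
\]
For a pass we assume $|u|,|v|\le1/2$. In both cases $|\vec B|$ is bounded below. Hence $\vec B=E(\sin\vartheta,0,\cos\vartheta)$ in a fixed strip around the real axis, with $E$ and $\vartheta$ holomorphic, $\mathrm{Re}\,E\ge c$, and $\vartheta'$ exponentially decreasing.

We recall the standard contour argument \cite{joye}. The map $\xi=\int_0^xE$ is injective on the strip, and its image contains a strip $|\mathrm{Im}\,\xi|\le c$. In the moving frame $Y(\vartheta)Z(n\xi)$, the equation reads
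\[
\frac{d\Psi}{d\xi}=\kappa\begin{pmatrix}0&e^{in\xi}\\-e^{-in\xi}&0\end{pmatrix}\Psi,\qquad\kappa=\frac{\vartheta'}{2E}.
\]
Its scattering matrix $S$ is the same on all horizontal lines. On $\mathrm{Im}\,\xi=c$, conjugation by $\mathrm{diag}(e^{nc/2},e^{-nc/2})$ gives coefficients of modulus $|\kappa|$. Thus $|S_{21}|=|S_{12}|\le e^{-nc}\exp\int|\kappa|$. On the real line, an integration by parts gives $S=1+O(1/n)$. For a flip, $\vartheta$ goes from $\pi$ to $0$, which proves (a). For a pass, $\vartheta$ vanishes at both ends, and $U=Z(Wh+O(1/W))+O(e^{-cW})$.

By Eq.~(\ref{growth}) and the two-constants theorem, the off-diagonal entries of a pass remain $O(e^{-cW})$ on a small complex polydisc. There $U_{11}U_{22}$ is close to 1, and we define
\[
e^{-i\psi/2}=U_{11}/\sqrt{U_{11}U_{22}},\qquad\psi(0,0)=0 .
\]
The function $\psi$ is real, and conjugation by $\sigma_z$ shows that it is even in $u$. Equation~(\ref{growth}) gives $|\mathrm{Im}\,\psi|\le CW$, so $|\psi|\le CW$ on a smaller polydisc by the Borel--Carath\'eodory inequality. At real points, $\psi-Wh=O(1/W)$. The two-constants theorem with $\theta=1/2$ gives $\psi-Wh=O(1)$. For small $c_0$, Eq.~(\ref{growth}) also gives $U-Z(\psi)=O(e^{-cW})$. The case $u=0$ is a free evolution.
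\end{proof}

We now fix the complex domains. Let $z_1$ and $z_2$ be real affine functions of $s^2$ and of $\delta$, respectively, such that $K=[-r_0,r_0]^2$ with $r_0<1$. Let $\cE_0,\cE_1,\cE_2$ be the Cartesian squares of three strictly increasing filled ellipses with foci $\pm1$. We take $r_0$ close to 1 and the ellipses thin. Then $\mathrm{Re}\,s^2>0$ on $\cE_2$, and $s$ and the target angle $\chi$ are holomorphic there. By Lemma~\ref{adiab}, Eq.~(\ref{growth}) and the two-constants theorem, we may also assume that, for some $0<b\le1/4$,
\begin{equation}\label{flipc}
\|P\|\le e^{b\tau},\qquad|P_{11}|+|P_{22}|\le Ce^{-4b\tau}\quad\text{on }\cE_2 .
\end{equation}
Truncation of the double Chebyshev series gives the following classical fact.

\smallskip
\noindent(A) \emph{A holomorphic function bounded by 1 on $\cE_{i+1}$ is within $Ce^{-cd}$ on $\cE_i$ of a polynomial of degree $d\ge1$ in $(s^2,\delta)$. The moduli of its coefficients sum to at most $C^d$. The construction is linear and preserves reality.}

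\begin{lemma}\label{echo}
Suppose that $U=Z(\psi)+O(e^{-n})$ and $\|Z(\psi)\|\le e^{bn}$ on a subset of $\cE_2$. Let $P$ be the flip with $\tau=n$, and let $P'=\sigma_zP\sigma_z$ be the flip with the opposite field. Then $P'UP=Z(-\psi)+O(e^{-2bn})$ on this subset.
\end{lemma}

\begin{proof}
Let $P_0$ be the off-diagonal part of $P$. By Eq.~(\ref{flipc}), replacing the three factors by $-P_0$, $Z(\psi)$ and $P_0$ costs $O(e^{-2bn})$. The resulting product is $\det(P_0)Z(-\psi)$, and $\det P_0=1+O(e^{-8bn})$.
\end{proof}

\subsection*{II. Phase gates}
The next lemma gives rotations about $z$ whose angle is only roughly prescribed, but which can be undone very accurately.

\begin{lemma}\label{phase}
Let $\ell\ge M$, with $M$ large. Let $\Phi$ be real and holomorphic on $\cE_2$, with $|\Phi|\le M\ell$. There are a real holomorphic function $\tilde\Phi$ and two pulses of duration at most $M^C\ell$ such that, on $\cE_1$,
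\[
|\tilde\Phi-\Phi|\le\ell,\qquad U^\pm=Z(\pm\tilde\Phi)+O(e^{-M\ell}).
\]
\end{lemma}

\begin{proof}
Apply (A) to $\Phi/(\ell s^2)$. It shows that $\Phi/\ell$ is within $1/4$ on $\cE_1$ of a real polynomial $p=\sum p_{jl}s^{2j}\delta^l$, with $j\ge1$, $2j+l\le d=O(\log M)$ and $\sum|p_{jl}|\le M^C$. For $j\ge1$, the Taylor coefficients of $h$ are
\[
h_{jl}=\binom{1/2}{j}\binom{1-2j}{l}\int_{\mathbb R}\mathrm{sech}^{2j+l}x\,dx,\qquad\text{so that }|h_{jl}|\ge C^{-j-l}.
\]
Let $R\ge d$, and let $(a_i,b_i)$ run over the equispaced $(R+1)\times(R+1)$ grid of $[0,1]\times[1,2]$. A pass with $w=w_0/b_i$ and $\lambda=\sqrt{a_i}/b_i$ has the phase profile $h_i=h(a_is^2/w_0^2,\,b_i\delta/w_0)$. Define real weights $t_i$ by
\[
\sum_it_ia_i^jb_i^l=p_{jl}\,w_0^{2j+l}/h_{jl},\qquad0\le j,l\le R,
\]
where the right-hand side means 0 if $p_{jl}=0$. The Lagrange polynomials of the grid have coefficients bounded by $C^R$. Therefore
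\[
\sum|t_i|\le C^RM^Cw_0^d,\qquad\Big|\sum t_ih_i-p\Big|\le(C/w_0)^R\sum|t_i|\quad\text{on }\cE_1,
\]
with $C$ independent of $w_0$. We fix $w_0$ large and then take $R=O(\log M)$, so that the last bound is at most $1/4$.

For each $i$, apply the corresponding pass with $W=W_0+\ell t_i$, followed by the echo of the pass with $W=W_0$. Here $W_0=M^{C'}\ell$, with $C'$ large. The two phases are $O(W_0/w_0)$. For large $w_0$, Lemmas~\ref{adiab} and~\ref{echo} thus show that the pair equals $Z(\ell t_ih_i+O(1))+O(e^{-cW_0})$.

Let $\tilde\Phi$ be the sum of these angles. Then $|\tilde\Phi-\Phi|\le\ell/2+O(R^2)\le\ell$. The sum of their moduli is at most $M^C\ell$, with $C$ independent of $C'$. The error of the product is therefore $O(e^{-M\ell})$ for large $C'$. Exchanging the roles of the two passes in every pair gives $-\tilde\Phi$.
\end{proof}

\subsection*{III. Self-similar pulse trains}
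All passes of this section have $\lambda=1$ and the same large $W$. Since $h_{10}=1$, the coefficient of $u^2$ in $\psi$ is $\gamma W$, with $\gamma=1+O(1/W)$. For a reference time $\tau$, introduce the variables
\begin{equation}\label{scaled}
a=\gamma\tau^2s^2/W,\qquad y=\pi\tau\delta .
\end{equation}
A free evolution of duration $\pi\tau$, called a \emph{delay}, has phase $y$. By Lemma~\ref{adiab} and the Cauchy estimates, a pass of the same duration has phase
\begin{equation}\label{lin}
\psi=a+y+O\big((|a|+|y|)^2/W\big),\qquad|a|,|y|\le cW .
\end{equation}
To \emph{compress} a sequence is to replace $\tau$ by $\rho\tau$ at fixed $W$. The amplitude is unchanged, and the phases are evaluated at $(\rho^2a,\rho y)$.

Let $N=64$ and $\rho\le1/(2N^2)$. The train $\cT_0$ is a single delay, which we mark as a \emph{slot}. For $m\ge1$ and $m'=\lfloor m/2\rfloor$, we define, in chronological order,
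\begin{equation}\label{train}
\cT_m=\Big[\big(\text{compressed }\cT_{m'},\ \text{pass}\big)^N,\ \text{delay}\Big]^N .
\end{equation}
By induction, $\cT_m$ lasts at most $4\pi N^2\tau$ and has $O(m^{12})$ elements. Its slots all last $\pi\tau\rho^{1+\lfloor\log_2m\rfloor}$. All its accumulated phases are $O(|a|+|y|)$ for $|a|,|y|\le cW$, uniformly in $m$ and $\rho$. We denote by $\theta_i$ the phase accumulated before slot $i$.

For a power series, put $\|\sum F_{jl}a^jy^l\|_m=\sum|F_{jl}|m^{j+l}$. This norm is submultiplicative.

\begin{lemma}\label{cantor}
There is an absolute $\rho$ with the following property. If $W\ge m/\rho^2$, every polynomial $p(a,y)$ of degree at most $m$ is the Taylor polynomial of order $m$ of a sum $\sum_ic_ie^{i\theta_i}$, with
\[
\sum|c_i|\le\rho^{-m/2}\|p\|_m .
\]
The $c_i$ can be chosen linear in $p$.
\end{lemma}

The lemma says that a path of bounded length controls all polynomials in two variables with only an exponential loss. It is akin to the existence of smooth non-pluripolar curves \cite{diederich}.

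\begin{proof}
The case $m=0$ is trivial, and we use induction. In this proof, $C$ does not depend on $\rho$. Put $u_1=a+y$ and $u_2=Nu_1+y$.

\emph{Step 1: linear phases.} We claim that, up to terms of degree greater than $m$,
\begin{equation}\label{hermite}
p=\sum_{j,l=0}^{N-1}e^{i(lu_1+ju_2)}p_{jl},\qquad\deg p_{jl}\le\frac m{32},\quad\|p_{jl}\|_m\le C^m\|p\|_m .
\end{equation}
Let $\mu=\lfloor m/N\rfloor+1$ and $\omega(x)=\prod_{l=0}^{N-1}(x-l)^\mu$. The Hermite interpolant of $x\mapsto e^{ixu}$ at the zeros of $\omega$ is
\[
\sum_{l=0}^{N-1}e^{ilu}\,\frac1{2\pi i}\oint_{|\zeta-l|=1/2}e^{i(\zeta-l)u}\,\frac{\omega(\zeta)-\omega(x)}{\omega(\zeta)(\zeta-x)}\,d\zeta .
\]
Each integral is a polynomial in $u$ of degree less than $\mu$, bounded by $C^m$ for $|u|\le2m$ and $|x|=N+1$. Interpolation reproduces $x^r$ for $r<N\mu$, and $N\mu>m$. For $r\le m$, the coefficient of $x^r$ in the interpolant is therefore $(iu)^r/r!+O(u^{m+1})$. This expands $u^r$ over the $e^{ilu}$, with polynomial coefficients of norm at most $C^mr!\le C^mm^r$. We multiply two such expansions for each monomial $u_1^ru_2^{r'}$. The linear change of variables alters the norms by at most $C^m$, which proves Eq.~(\ref{hermite}).

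\emph{Step 2: actual phases.} Let $\Theta'$ be the total phase of the compressed $\cT_{m'}$. Its copy number $jN+l$ starts at the phase $lu_1+ju_2+r_{jl}$, where
\[
r_{jl}=(jN+l)(\psi-a-y+\Theta').
\]
By Eq.~(\ref{lin}) and $W\ge m/\rho^2$, we have $|r_{jl}|\le Cm$ on the polydisc of radius $m/\rho$. By the Cauchy estimates, the terms of $e^{-ir_{jl}}$ of degree greater than $m/32$ have norm at most $C^m\rho^{m/32}$. Let $q_{jl}$ be the product of $p_{jl}$ with the sum of the other terms. Then $\deg q_{jl}\le m/16$, and
\[
\|q_{jl}\|_m\le C^m\|p\|_m,\qquad\|e^{ir_{jl}}q_{jl}-p_{jl}\|_m\le C^m\rho^{m/32}\|p\|_m .
\]

\emph{Step 3: induction.} Apply the statement for $m'$ to $q_{jl}(a/\rho^2,y/\rho)$, whose norm is at most $\rho^{-m/8}\|q_{jl}\|_m$. It gives coefficients for the slots of each copy, with
\begin{equation}\label{cost}
\sum|c_i|\le C^m\rho^{-3m/8}\|p\|_m .
\end{equation}
The sum produced by the copy differs from $q_{jl}$ by terms of degree greater than $m/2$. Each compressed exponential is bounded by $C^m$ on the polydisc of radius $m/\rho$. These terms thus have norm at most
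\[
C^m\rho^{m/2}\sum|c_i|\le C^m\rho^{m/8}\|p\|_m .
\]
Altogether, the Taylor polynomial of $\sum c_ie^{i\theta_i}$ differs from $p$ by at most $C^m\rho^{m/32}\|p\|_m$.

We fix $\rho$ so small that, for all $m\ge1$, this defect is at most $\frac12\|p\|_m$ and the bound (\ref{cost}) is at most $\frac12\rho^{-m/2}\|p\|_m$. We repeat the construction on the defect, using the same slots, and sum the geometric series. Linearity is obtained by treating each monomial separately.
\end{proof}

\begin{lemma}\label{corr}
Fix $\beta\ge1$. Let $\eta>0$ be small and $\ell\ge1$. Let $B$ be holomorphic on $\cE_1$, with $\|B\|=\max_{\cE_1}|B|\le\eta^{C\ell}$. There is a pulse of duration $O(\ell/\eta^2)$, depending continuously on $B$, whose propagator on $\cE_0$ is
\[
Q[B]=1+\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}+O\big(e^{-\beta\ell}\|B\|+\eta^{-C\ell}\|B\|^2+e^{-c\ell/\eta^2}\big).
\]
\end{lemma}

\begin{proof}
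Use $\cT_m$ with $W=\ell/\eta^2$, $m=\lceil C'\ell\log(1/\eta)\rceil$ and $\tau=c_1m$. The constants $c_1$ and $C'$ are fixed below. For small $\eta$, the ratio $m/W$ is as small as needed. The duration $t_0$ of a slot lies between $cm^{-C}$ and $\pi c_1$.

During slot $i$, apply the constant field defined by $c_i=-it_0\bar\Omega/2$. In the interaction picture of the rotations about $z$, the first-order term is off-diagonal, and its upper entry is
\[
s\,\Pi(\delta)\sum_ic_ie^{i\theta_i},\qquad\Pi(\delta)=\frac{e^{i\delta t_0}-1}{i\delta t_0}.
\]
For small $c_1$, $\Pi$ is close to 1. By (A), $B/(s\Pi)$ is within $e^{-\beta\ell}\|B\|$ on $\cE_0$ of a polynomial $p$ of degree $d=O(\ell)$. In the variables (\ref{scaled}), $\|p\|_m\le(C/(c_1\eta)^2)^d\|B\|$. We take the $c_i$ from Lemma~\ref{cantor}. On $\cE_0$ we have $|a|,|y|\le Cc_1m$, and hence
\[
\Big|\sum c_ie^{i\theta_i}-p\Big|\le(Cc_1)^m\rho^{-m/2}\|p\|_m .
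\]
Choose $c_1$ such that $Cc_1\rho^{-1/2}\le1/e$. Then choose $C'$ such that the right-hand side is at most $e^{-\beta\ell}\|B\|$.

With these choices, $\sum|c_i|\le\eta^{-C\ell}\|B\|$. The hypothesis on $B$ therefore ensures $|\Omega|\le1$. All phases are $O(m)$, so the higher terms of the Dyson series sum to $O(\eta^{-C\ell}\|B\|^2)$. Replacing the passes by their ideal rotations costs $O(m^{12}e^{Cm-cW})$.

Finally, we append the echo of the same train with empty slots, taking $n$ proportional to $W$ in Lemma~\ref{echo}. This removes the total phase of the train, with an error $O(e^{-cW})$ and in a time $O(W)$.
\end{proof}

\subsection*{IV. Decomposition of the error on a lens}
Let $q(z)=\log\frac{1+z}{1-z}$, and let $\Lambda$ be the closure of $\{|\mathrm{Im}\,q|<\omega_0\}$. It is a convex lens with tips $\pm1$, contained in the closed unit disc. We fix $\omega_0<\pi/6$ so small that $\Lambda^2\subset\cE_0$, and we set
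\[
\cD_r=(r\Lambda)^2,\qquad M=M(\eta)=\exp(\eta^{-5/6}).
\]

\begin{lemma}\label{decomp}
Let $\eta$ be small, let $r_0\le r\le1$, and let $\ell\ge M$ be an integer. Let $f$ be holomorphic on $\cD_r$, with $|f|\le1$. Then
\[
\Big|f-\sum_\nu A_\nu e^{i\Phi_\nu}\Big|\le e^{-2\ell}\quad\text{on }\cD_{(1-\eta)r},
\]
where the sum has $O(M^2)$ terms. The $A_\nu$ and $\Phi_\nu$ are entire, and the $\Phi_\nu$ are real. If $\Gamma_\nu$ is the maximum of $|\mathrm{Im}\,\Phi_\nu|$ on $\cD_{(1-\eta)r}$, then
\[
\max_{\cE_2}|\Phi_\nu|\le M\ell,\qquad\Gamma_\nu\le C\ell/\eta,\qquad e^{\Gamma_\nu}\max_{\cE_2}|A_\nu|\le e^{C_1\ell}.
\]
The constant $C_1$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
We divide both variables by $r$. Let $\Delta$ be a fixed disc containing the rescaled ellipses, and put $\Lambda'=(1-\eta)\Lambda$. A point of $\Lambda'$ is at distance at least $\eta$ from the tips, and at least $c\eta$ from $\partial\Lambda$. Since $|q'|\ge1$ on $\Lambda$, we have $|\mathrm{Im}\,q|\le\omega_0-c_2\eta$ on $\Lambda'$.

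We use the Mittag-Leffler function $F(x)=\sum_{j\ge0}(-x)^j/\Gamma(1+3j/2)$. It is real and entire, $F(0)=1$, and \cite[Thms.~1.5 and 1.6]{podlubny}
\begin{equation}\label{ml}
|F(x)|\le Ce^{|x|^{2/3}}\ \text{ on }\mathbb C,\qquad|F(x)|\le\frac C{1+|x|}\ \text{ for }|\arg x|\le\frac\pi6 .
\end{equation}
For $z\in\Lambda$, both $1-z$ and $1+z$ lie in this sector.

For each $\zeta\in\partial\Lambda$ we construct a function $g=g_0+g_1e^{i\varphi}$, with constant $g_0$ and $g_1$, such that
\begin{equation}\label{peak}
g(\zeta)=1,\qquad\max_{\Lambda'}|g|\le1/e,\qquad|g_0|+|g_1|\max_{\Lambda'}|e^{i\varphi}|\le3 .
\end{equation}
The phase $\varphi$ will be one of four real entire functions.

\emph{Near the tips.} Take $\varphi(z)=F(C_2(1\mp z)/\eta)$, with $C_2$ so large that $|\varphi|\le1/10$ on $\Lambda'$. If $|1\mp\zeta|\le c_3\eta$ with $c_3$ small, then $|\varphi(\zeta)-1|\le1/10$. In this case $g=(e^{i\varphi}-1)/(e^{i\varphi(\zeta)}-1)$ satisfies (\ref{peak}).

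\emph{On the rest of the boundary.} Put
\[
\tilde q(z)=\int_0^{t_1}\big[F(t(1-z))^5-F(t(1+z))^5\big]\frac{dt}t,\qquad t_1=C_3\eta^{-6/5}.
\]
By Frullani's formula and analytic continuation, the integral up to infinity equals $q(z)$. At the points of $\Lambda$ at distance at least $c_3\eta$ from the tips, Eq.~(\ref{ml}) gives
\[
|\tilde q-q|\le C(c_3\eta t_1)^{-5}\le c_2\eta/4
\]
for large $C_3$. Take $\varphi=-2\tilde q/(c_2\eta)$ for $\zeta$ on the upper arc, and the opposite function on the lower arc. Then $\mathrm{Im}\,\varphi(z)\ge\mathrm{Im}\,\varphi(\zeta)+1$ for $z\in\Lambda'$, and $g=e^{i\varphi-i\varphi(\zeta)}$ satisfies (\ref{peak}).

In all four cases, $|\mathrm{Im}\,\varphi|\le C/\eta$ on $\Lambda'$. By Eq.~(\ref{ml}), $|\varphi|$ and $|\varphi'|$ are at most $\exp(C\eta^{-4/5})\le M/6$ on $\Delta$.

In the Cauchy formula for $f$ on $\partial\Lambda\times\partial\Lambda$, we now replace each kernel $1/(\zeta-z)$ by
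\[
\frac{1-g(z)^{3\ell}}{\zeta-z}=\frac{1-g(z)}{\zeta-z}\sum_{j<3\ell}g(z)^j .
\]
The resulting error on $\Lambda'\times\Lambda'$ is at most $C\eta^{-2}e^{-3\ell}\le e^{-2\ell}$. The first factor is entire, and is bounded on $\Delta$ by $\max_\Delta|g'|\le3Me^M\le e^{C\ell}$. By (\ref{peak}), the sum can be written $\sum_{j<3\ell}d_je^{ij\varphi}$, with
\[
\sum_j|d_j|\max_{\Lambda'}|e^{ij\varphi}|\le e^{C\ell}.
\]
Round each $j$ down to a multiple $j_0$ of $\lceil\ell/M\rceil$. The factor $e^{i(j-j_0)\varphi}$ is at most $e^{2\ell}$ on $\Delta$, and we absorb it into the coefficient. Only $O(M)$ phases $j_0\varphi$ remain in each variable. As $\varphi$ is real and $\Lambda'$ is symmetric, $\max_{\Lambda'}|e^{ij\varphi}|=\exp(j\max_{\Lambda'}|\mathrm{Im}\,\varphi|)$, which increases with $j$. Multiplying the two kernels and integrating proves the lemma.
\end{proof}

\subsection*{V. Iteration and proof of Eq.~(\ref{transfer})}
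To a pulse we associate $V=UX(-\chi)$ and the error function $f=V_{12}/V_{22}$. At real points, $V=Z(\phi)+O(|f|)$ for some real $\phi$. It is thus enough to make $f$ small on $\cD_{r_0}\supset K$. Appending a pulse with propagator $Q$ changes $f$ into
\begin{equation}\label{mob}
f_{\rm new}=\frac{Q_{11}f+Q_{12}}{Q_{21}f+Q_{22}} .
\end{equation}

\begin{lemma}\label{step}
Let $\eta$ be small, $r_0\le r\le1$ and $L\ge M(\eta)^2$. Let $f$ be holomorphic on $\cD_r$, with $|f|\le e^{-L}$. Some pulse of duration at most $M^CL$ gives
\[
|f_{\rm new}|\le\exp\Big(-L-\frac{c_4L}{\log(1/\eta)}\Big)\quad\text{on }\cD_{(1-\eta)r}.
\]
\end{lemma}

\begin{proof}
Put $\ell=\lceil c_4L/\log(1/\eta)\rceil$, which is at least $M$ for small $\eta$. We apply Lemma~\ref{decomp} to $e^Lf$ and absorb $e^{-L}$ into the $A_\nu$. For each $\nu$, Lemma~\ref{phase} gives $\tilde\Phi_\nu$ and $U_\nu^\pm$. Let $B_\nu=-A_\nu e^{i(\Phi_\nu-\tilde\Phi_\nu)}$, so that
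\[
e^{\Gamma_\nu+\ell}\|B_\nu\|\le e^{(C_1+2)\ell-L}.
\]
For small $c_4$, Lemma~\ref{corr} applies with $\beta=C_1+5$. We use the pulse
\[
Q=\prod_\nu U_\nu^-\,Q[B_\nu]\,U_\nu^+ .
\]
On $\cD_{(1-\eta)r}$, conjugation by $Z(\tilde\Phi_\nu)$ multiplies each matrix entry by at most $e^{\Gamma_\nu+\ell}$. The three errors of Lemma~\ref{corr} become, up to constants,
\[
e^{-L-3\ell},\qquad\eta^{-C\ell}e^{-2L},\qquad e^{C\ell/\eta-c\ell/\eta^2}.
\]
The errors of the phase gates contribute $O(e^{C\ell/\eta-M\ell})$. If $c_4$ and then $\eta$ are small, all four terms are $O(e^{-L-3\ell})$. Hence
\[
U_\nu^-Q[B_\nu]U_\nu^+=1+\begin{pmatrix}0&-A_\nu e^{i\Phi_\nu}\\A_\nu^*e^{-i\Phi_\nu}&0\end{pmatrix}+O(e^{-L-3\ell}).
\]
There are $O(M^2)\le e^\ell$ factors. For small $c_4$, their distances to the identity sum to $O(e^{-3L/4})$, and $\ell\le L/4$. It follows that
\[
Q=1+O(e^{-3L/4}),\qquad Q_{12}=-f+O(e^{-L-2\ell}).
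\]
Equation~(\ref{mob}) gives $|f_{\rm new}|\le e^{-L-\ell}$. The duration is $O(M^2)(M^C\ell+\ell/\eta^2)$, which has the stated form.
\end{proof}

\emph{The starting pulse.} We first show that $f$ can be made arbitrarily small on $\cD_1$, with no bound on the time. This is the Lie-algebraic argument of Li and Khaneja \cite{li}, carried out on a complex domain. The uniform closure on $\cE_0$ of the set of propagators is closed under products. It contains $Z(t\delta)$ for $t>0$, and also for $t<0$ by Lemma~\ref{echo}. By Trotter's formula, it contains $X(ts)$ and $Y(ts)$ for all real $t$. By the commutator formula, it contains $X(s\,p(s^2,\delta))$ for every real polynomial $p$. Applying (A) to $\chi/s$, we see that it contains $X(\chi)$.

\emph{The schedule.} For a number of steps $J$ and for $0\le j<J$, put
\[
k_j=\min(j,J-j),\qquad\eta_j=\frac{\eta_*}{(1+k_j)^{11/10}},\qquad L_{j+1}=L_j\Big(1+\frac{c_4}{\log(1/\eta_j)}\Big).
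\]
We fix $\eta_*$ so small that Lemma~\ref{step} holds for $\eta\le\eta_*$, and that $\prod(1-\eta_j)\ge r_0$ for every $J$. The first $k_j$ steps and the last $k_j$ steps all have $\eta_i\ge\eta_j$. Therefore
\begin{equation}\label{sched}
L_0\,e^{ck_j/\log(2+k_j)}\le L_j\le L_J\,e^{-ck_j/\log(2+k_j)}.
\end{equation}
On the other hand, $\log M(\eta_j)=C(1+k_j)^{11/12}$. The first inequality thus gives $L_j\ge M(\eta_j)^2$ for all $j$ and $J$, once $L_0$ is a large constant.

We take a starting pulse with $|f|\le e^{-L_0}$ on $\cD_1$, of duration $T_0$, and apply Lemma~\ref{step} $J$ times. This gives $|f|\le e^{-L_J}$ on $\cD_{r_0}$. By the second inequality of (\ref{sched}),
\[
T\le T_0+2L_J\sum_{i\ge0}\exp\Big(C(1+i)^{11/12}-\frac{ci}{\log(2+i)}\Big)\le CL_J .
\]
Increasing $J$ by one adds a single element to the list of the $k_j$, and so multiplies $L_J$ by at most 2. Moreover, $L_J\to\infty$. Hence, for every $L\ge1$,
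\begin{equation}\label{final}
\max_{\cD_{r_0}}|f|\le e^{-L}\quad\text{is achieved with }T\le CL .
\end{equation}
This proves Eq.~(\ref{transfer}). For constant $\chi\in[0,4\pi]$, the domains depend only on $K$, and finitely many starting pulses suffice by compactness. The constant $C$ is then uniform.

\subsection*{VI. Exact cancellation up to order $n$}
Take $\alpha_0=\delta_0=1/2$ and a constant $\chi$. It is enough to treat large $n$. The nominal point $\alpha=\delta=0$ is interior to $\cD_{r_0}$. Let $j_n$ denote the Taylor polynomial of order $n$ at this point, in the variables $(z_1,z_2)$. By the Cauchy estimates,
\[
\max_{\cE_1}|j_nF|\le e^{C_5n}\max_{\cD_{r_0}}|F| .
\]
Let $\varrho=e^{-n/\eta}$, where $\eta$ is a small constant. By Eq.~(\ref{final}), some pulse of duration $O(n)$ has $|f|\le\varrho^2$ on $\cD_{r_0}$.

We use Lemma~\ref{corr} with $\ell=n$ and $\beta=C_5+1$. On the compact convex set of polynomials $B$ with $\deg B\le n$ and $\|B\|\le\varrho$, consider the continuous map
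\[
B\longmapsto B-j_n\big(Q[B]_{11}f+Q[B]_{12}\big).
\]
The norm of its values is at most
\[
Ce^{C_5n}\big(\varrho^2+e^{-\beta n}\varrho+\eta^{-Cn}\varrho^2+e^{-cn/\eta^2}\big).
\]
This is at most $\varrho$ for small $\eta$ and large $n$. By Brouwer's theorem, the map has a fixed point $B$. We append $Q[B]$, which lasts $O(n)$. By Eq.~(\ref{mob}), $j_nf_{\rm new}=0$. Equation~(\ref{transfer}) thus holds with the remainder $O((|\alpha|+|\delta|)^{n+1})$.

\subsection*{VII. Lower bounds on the control time}
The argument is the continuous-time form of the polynomial degree bound for composite pulses \cite{low}. Let $F(s)=U(s,\delta=0)-G$. At $s=0$ the propagator is the identity, or a diagonal matrix if a longitudinal control is present. Under the hypotheses of Theorem~\ref{th3}, we thus have $\|F(0)\|\ge g>0$, where $g$ depends only on $G$. The Dyson series gives $\|F^{(n)}(s)\|\le(T/2)^n$ for real $s$.

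Suppose that $F=O(|s-1|^{n+1})$. Taylor's formula gives $g\le(T/2)^{n+1}/(n+1)!$, and so $T\ge cn$.

Suppose instead that $\|F\|\le\varepsilon$ on $[1-\alpha_0,1+\alpha_0]$. Interpolate $F$ at $n$ equispaced nodes of this interval, symmetric about 1. The product of the nodes is at most 1, and the Lagrange polynomials at $s=0$ have moduli summing to at most $C^n$. The Hermite--Genocchi form of the remainder gives
\[
g\le C^n\varepsilon+(T/2)^n/n! .
\]
Take $n=\lceil eT\rceil+n_0$, with $n_0\ge2$ and $2^{-n_0}\le g/2$. The last term is then at most $g/2$. Hence $C^n\ge g/(2\varepsilon)$, and $T\ge c\log(1/\varepsilon)$ for small $\varepsilon$.

\end{document}
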